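\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Kh}{\mathrm{Kh}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}

\title[Khovanov homology of cables has quadratic span]
{The Khovanov homology of the cables of a non-trivial knot has quadratic span}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Khovanov homology of the $n$-cable of any framed knot, other than the $0$-framed unknot, has homological span at least $\lfloor n^2/2\rfloor$. This is sharp for every $n$. A consequence is that the Turaev genus of the cables of a non-trivial knot grows quadratically. For knots with non-trivial Alexander polynomial we obtain the optimal asymptotic bound $3n^2-O(n)$.
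\end{abstract}

\maketitle

\section{Introduction}

How large must the quantum invariants of the cables of a non-trivial knot be? Given a framed knot $K$, write $K^n$ for its $n$-cable, the link formed by $n$ push-offs of $K$ along the framing. The Jones polynomials of these links determine the colored Jones polynomials of $K$. The strong slope conjecture \cite{KT} predicts that the degrees of the colored Jones polynomials grow quadratically whenever $K$ is knotted. To our knowledge this prediction remains unproved.

More is known for Khovanov homology \cite{Khovanov}. Hedden \cite{Hedden} proved that, for the Seifert framing, $\Kh(K^2;\Z/2\Z)$ has rank $4$ only when $K$ is the unknot. Grigsby and Wehrli \cite{GW} obtained detection results for the higher colors, and Kronheimer and Mrowka \cite{KM} then showed that no cabling is needed. Together with the inequality $\mathrm{rk}\,\Kh(K^n)\ge(\mathrm{rk}\,\Kh(K))^n$ of Batson and Seed \cite{BS}, their theorem gives the cables of a non-trivial knot exponentially more homology than the unlink. These results do not say in which homological degrees the extra homology lies.

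We show that it spreads out at the rate which the slope conjecture suggests. For a link $L$, let $\spn\Kh(L)$ be the difference between the largest and smallest homological degrees in which $\Kh(L;\Q)$ is non-zero. It does not depend on the orientation of $L$. By the universal coefficient theorem, the lower bounds below also hold over every other field.

\begin{theorem}\label{thm:main}
Let $K$ be a framed knot which is not the $0$-framed unknot. Then for every $n\ge1$,
$$\spn\Kh(K^n)\ \ge\ \lfloor n^2/2\rfloor .$$
\end{theorem}

The cables of the $0$-framed unknot are unlinks and have span zero. Equality holds for all $n$ for the $\pm1$-framed unknot, whose cables are the torus links $T(n,\pm n)$ \cite{Stosic,Tagami}. The order of growth is correct for every $K$, because a blackboard-framed diagram with $c$ crossings gives $\spn\Kh(K^n)\le cn^2$.

For non-zero framings the theorem follows from Lee's work \cite{Lee}. Its content is the case of the Seifert framing, where Lee's $2^n$ classes all lie in degree zero. There the case $n=2$ already strengthens Hedden's theorem: besides four classes in degree zero, there are two classes whose degrees differ by at least $2$.

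The idea is to cut the cable open and prescribe an orientation at each endpoint of the resulting tangle. Each prescription gives a homology group, and all of these groups are confined to the range of degrees of $\Kh(K^n)$. Exchanging two adjacent endpoints shifts the group by one homological degree, up to an error term which comes from the $(n-2)$-cable. The Batson--Seed spectral sequence produces classes which lie, in a second grading, beyond the reach of every error term. Such a class can be shifted $\lfloor n^2/2\rfloor$ times.

The theorem has a purely diagrammatic consequence. Recall that the width of $\Kh(L)$ is the number of diagonals spanned by its support. The Turaev genus of $L$ is the least genus of the Turaev surface of a connected diagram.

\begin{cor}\label{cor:width}
If $K$ is non-trivial, then the width of $\Kh(K^n)$ and the Turaev genus of $K^n$ are at least $n^2/4-O(n)$.
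\end{cor}

Here and below, implied constants depend on the framed knot. If unknots are excluded altogether, one expects the trefoil to be extremal in Theorem \ref{thm:main}. We can prove this under an extra hypothesis.

\begin{theorem}\label{thm:three}
Let $K$ be a framed knot with Alexander polynomial $\Delta_K\neq1$, or more generally one whose cyclotomic expansion \eqref{eq:habiro} has infinitely many non-zero coefficients. Then
$$\spn\Kh(K^n)\ \ge\ 3n^2-O(n).$$
\end{theorem}

The constant $3$ is optimal, since the $n$-cable of the $3$-framed right-handed trefoil has a diagram with $3n^2$ crossings. We conjecture that this bound holds for every non-trivial knot, but we have not been able to prove it. Theorem \ref{thm:three} is at heart an estimate for the colored Jones polynomial, and that estimate may be known to experts. Theorem \ref{thm:main} requires no non-vanishing of an Euler characteristic, which is why it covers all knots.

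Quadratic lower bounds were previously available for adequate knots \cite{Patterns}, for highly twisted cables \cite{Tagami}, and for knots whose Jones slopes have been computed. We know of no earlier bound on the span which holds for all Seifert-framed non-trivial knots and grows with $n$. A proof that the Jones polynomial detects the unknot is claimed in the preprint \cite{CC}; we make no use of it.

Several of our tools are borrowed. The groups with prescribed endpoint orientations are defined using the filtrations of annular Khovanov homology \cite{APS,Roberts}. They are close relatives of the bimodules of Chen--Khovanov \cite{ChenKh} and Brundan--Stroppel \cite{BrSt}. Martin \cite{Martin} extended the Batson--Seed spectral sequence to the annular setting and used it to prove non-vanishing results for cables, and Lemma \ref{lem:split} follows his approach. The principle that a complex killed by turnbacks must be long is familiar from categorified Jones--Wenzl projectors \cite{CK}.

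\section{Proof of Theorem \ref{thm:main}}

Coefficients are in $\Q$ from now on.

\subsection*{Gradings}
We view a generator of the Khovanov complex as a complete resolution with an orientation on each circle. Counterclockwise stands for $1\in\Q[x]/(x^2)$ and clockwise for $x$. For a diagram with $c$ crossings, put
$$h=\#\{\text{$1$-smoothings}\}-c/2,\qquad r=\#\{\text{counterclockwise circles}\}-\#\{\text{clockwise circles}\}.$$
Thus $r$ is the rotation number. If the link is oriented and the diagram has writhe $w$, the usual homological and quantum gradings are
\begin{equation}\label{eq:gradings}
i=h+w/2,\qquad j=i+r+w .
\end{equation}
The differential has $(h,r)$-degree $(1,-1)$. Reidemeister II and III moves preserve $h$ and $r$, and mirroring negates both on homology.

Let $f$ be the framing of $K$. Fix a $(1,1)$-tangle diagram $D$ of writhe $f$ whose closure is $K$, and let $D^n$ be its $n$-fold blackboard parallel. We grade $\Kh(K^n)$ using the closure of $D^n$. Write $a_n$ and $b_n$ for the smallest and largest values of $h$ in which it is non-zero. We allow $n=0$, where the link is empty and $a_0=b_0=0$.

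Orienting the strands according to signs $\epsilon_1,\dots,\epsilon_n$ gives writhe $f(\sum\epsilon_p)^2$. By \cite{Lee}, a link with any orientation has non-zero homology in degree $i=0$. Hence
\begin{equation}\label{eq:lee}
a_n\ \le\ -\tfrac f2\Big(\sum\epsilon_p\Big)^2\ \le\ b_n\qquad\text{for every choice of signs.}
\end{equation}

\begin{lemma}\label{lem:mono}
For all $n\ge0$ we have $[a_n,b_n]\subset[a_{n+2},b_{n+2}]$.
\end{lemma}

\begin{proof}
For $n=0$ this follows from \eqref{eq:lee}. For $n\geq1$, orient the strands of $K^n$ and $K^{n+2}$ alternately, so that the two diagrams have the same writhe. As in \cite{Khovanov2}, there are annulus cobordisms $K^n\to K^{n+2}\to K^n$. The first creates strands $n+1$ and $n+2$, and the second removes strands $n$ and $n+1$. Straightening a zigzag shows that the composite is isotopic rel boundary to the trace of an isotopy.

Cobordism maps preserve $i$ and are isotopy invariants up to sign \cite{Jacobsson,BN}. So $\Kh(K^n)$ injects into $\Kh(K^{n+2})$ by a map preserving $h$.
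\end{proof}

\subsection*{Prescribing orientations at the endpoints}
Our tangles lie in a rectangle and meet its top and bottom edges vertically. We write $[T]$ for Bar-Natan's complex of a diagram $T$, taken in the category of dotted cobordisms between flat (that is, crossingless) tangles \cite{BN,BNfast}. Two dots on one component give zero.

Let $\lambda$ and $\mu$ be words in $\up$ and $\dn$, prescribing directions at the top and bottom endpoints respectively. We assume that equally many endpoints point into and out of the rectangle. For a flat tangle $S$, let $F_{\lambda\mu}(S)$ be the vector space spanned by the orientations of $S$ which induce $\lambda$ and $\mu$. It is graded by the rotation number $r$. A circle contributes $\pm1$, an arc with both ends on the same edge contributes $\pm\frac12$, and any other arc contributes $0$.

To define $F_{\lambda\mu}$ on cobordisms, join each outgoing endpoint to an incoming one by disjoint arcs outside the rectangle. Do this so that the left edge stays in the unbounded region. Such a closure exists: list the endpoints clockwise from the left edge, and repeatedly join and delete an adjacent pair of opposite type. Now $F_{\lambda\mu}(S)$ is spanned by a subset of the generators of Khovanov's vector space for the closure of $S$. For a cobordism $\phi\colon S\to S'$, let $F_{\lambda\mu}(\phi)$ be the corresponding block of the matrix of Khovanov's map.

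This is a functor, for the following reason. For a point $z$ off the diagram, let $\omega_z$ be the winding number of an oriented resolution about $z$. A cobordism which avoids $z\times[0,1]$ never increases $\omega_z$. This is the annular filtration \cite{APS,Roberts}, and it is checked directly on merges, splits, dots, births and deaths.

Choose one point $z$ in each of the intervals into which the endpoints divide the boundary of the rectangle. Since $\omega_z=0$ on the left edge, the numbers $\omega_z$ determine the pair $(\lambda,\mu)$ and are determined by it. Therefore a composite of cobordisms which starts and ends with the boundary data $(\lambda,\mu)$ cannot pass through any other boundary data. So taking blocks respects composition.

The formulas for Khovanov's multiplication and comultiplication give an explicit description of $F_{\lambda\mu}$.
\begin{itemize}
\item A saddle sends an oriented flat tangle to the sum of all those which have the same boundary data, agree with it on the circles not touched by the saddle, and have rotation number smaller by one.
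\item Births, deaths and dots on circles act as usual. A dot on an arc acts by zero.
\end{itemize}
In particular $F_{\lambda\mu}$ does not depend on the closure, and it takes tangles placed side by side to tensor products.

Let $H_{\lambda\mu}(T)$ be the homology of $F_{\lambda\mu}[T]$, bigraded by $(h,r)$. It is invariant under Reidemeister II and III moves. For the one-strand tangle $D$, the complexes $F_{\up\up}[D]$ and $F_{\dn\dn}[D]$ are the same, and both are the reduced Khovanov complex of $K$ up to a shift. We call their homology $V$.

The first property we need is that these groups lie within the range of the closed cable.

\begin{lemma}\label{lem:window}
Each $H_{\lambda\mu}(D^n)$ is supported in degrees $a_n\le h\le b_n$.
\end{lemma}

\begin{proof}
Let $S$ and $S'$ be flat $(n,n)$-tangles without circles. Gluing them along their endpoints gives $e\le n$ circles, with $e=n$ only if $S=S'$. The space $\Hom(S,S')$ has a basis consisting of unions of $e$ disks, each carrying at most one dot. A basis element with $t$ dots has degree $e-n-2t$. Thus all degrees lie in $[-2n,0]$, and the only morphisms of degree $0$ are multiples of identities.

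By delooping and Gaussian elimination \cite{BNfast}, $[D^n]$ is homotopy equivalent to a bounded complex $M$ with two properties. Its terms are sums of shifted circle-free flat tangles, and every entry of its differential is a combination of cobordisms of strictly negative degree. Let $a\le b$ be the extreme values of $h$ for which $M^h\neq0$. As $H_{\lambda\mu}(D^n)$ is the homology of $F_{\lambda\mu}(M)$, it suffices to show that $a$ and $b$ lie in $[a_n,b_n]$.

If $S$ is a summand of $M^b$, its inclusion is a cycle in the complex $\Hom(S,M)$. It is not a boundary, because all entries of a boundary have negative degree.

If $S$ is a summand of $M^a$, take its inclusion with a dot on each of the $n$ sheets. This has degree $-2n$, so its composite with the differential vanishes. It is not a boundary, because $M^{a-1}=0$.

So each of $a$ and $b$ is a degree in which some complex $\Hom(S,M)\simeq\Hom(S,[D^n])$ has homology. The latter is the Khovanov complex of the closure of $\bar SD^n$, where $\bar S$ is the reflection of $S$. This link is a satellite of $K$ whose pattern has no crossings in the annulus. The pattern consists of some trivial circles and $m$ essential ones, where $m\le n$ and $m\equiv n\pmod 2$.

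Reidemeister II and III moves therefore turn the diagram into the closure of $D^m$, together with some crossingless circles. Its homology lies in degrees $h\in[a_m,b_m]$, and this interval is contained in $[a_n,b_n]$ by Lemma \ref{lem:mono}.
\end{proof}

Call a word of length $n$ \emph{central} if exactly $\lfloor n/2\rfloor$ of its letters are $\dn$. Define
$$\rho_n=\max\{\,r : H^{*,r}_{\lambda\mu}(D^n)\neq0\text{ for some central words }\lambda,\mu\,\}.$$
Thus $\rho_0=0$, and $\rho_1$ is the top $r$-degree of $V$. Lemma \ref{lem:split} will show that the set above is never empty. For a word $\lambda$, let $|\lambda|$ be the number of pairs $p<p'$ with $\lambda_p=\up$ and $\lambda_{p'}=\dn$.

\begin{lemma}\label{lem:shift}
Let $n\ge2$ and $r>\rho_{n-2}+1$. For central words $\lambda$ and $\mu$, the dimension of $H^{h,r}_{\lambda\mu}(D^n)$ depends only on $r$ and $h-|\lambda|-|\mu|$.
\end{lemma}

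\begin{proof}
Let $\mu^+$ and $\mu^-$ be central words which differ only in positions $p$ and $p+1$, where they read $\dn\up$ and $\up\dn$ respectively. Then $|\mu^-|=|\mu^+|+1$. Let $\mu'$ be the word obtained by deleting these two letters. Let $T$ be the tangle obtained from $D^n$ by joining the bottom endpoints $p$ and $p+1$ with a cup.

In each generator of $F_{\lambda\mu'}[T]$ the cup is oriented either counterclockwise or clockwise. The first kind of generator is a generator of $F_{\lambda\mu^+}[D^n]$, with $r$ raised by $\frac12$. The second kind is a generator of $F_{\lambda\mu^-}[D^n]$, with $r$ lowered by $\frac12$.

If $z$ is a point just inside the cup, then $\omega_z$ is larger by $2$ on the first kind than on the second. So the second kind span a subcomplex. By the rule for saddles, this subcomplex is $F_{\lambda\mu^-}[D^n]$ and the quotient is $F_{\lambda\mu^+}[D^n]$. Since the differential has degree $(1,-1)$, we obtain an exact sequence
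\begin{equation}\label{eq:les}
H^{h,r+\frac12}_{\lambda\mu'}(T)\longrightarrow H^{h,r}_{\lambda\mu^+}(D^n)\longrightarrow H^{h+1,r}_{\lambda\mu^-}(D^n)\longrightarrow H^{h+1,r-\frac12}_{\lambda\mu'}(T).
\end{equation}

Now retract the cup along the cable by Reidemeister II moves. This turns $T$ into $D^{n-2}$ together with a small arc joining the top endpoints $p$ and $p+1$. If $\lambda_p=\lambda_{p+1}$, this arc has no admissible orientation and $H_{\lambda\mu'}(T)=0$. Otherwise $H_{\lambda\mu'}(T)$ is $H_{\lambda'\mu'}(D^{n-2})$ with $r$ shifted by $\pm\frac12$, where $\lambda'$ is $\lambda$ with the letters in positions $p$ and $p+1$ deleted. The words $\lambda'$ and $\mu'$ are then central.

In both cases $H_{\lambda\mu'}(T)$ vanishes in rotation degrees greater than $\rho_{n-2}+\frac12$. So the outer terms of \eqref{eq:les} are zero, and the middle map is an isomorphism.

A cap attached at the top is also counterclockwise when its letters are $\dn\up$. The same argument thus gives $H^{h,r}_{\lambda^+\mu}(D^n)\cong H^{h+1,r}_{\lambda^-\mu}(D^n)$. Any two central words are related by a sequence of such exchanges, so the lemma follows.
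\end{proof}

\subsection*{Splitting off two strands}
To apply Lemma \ref{lem:shift} we need classes of large rotation degree. These come from the deformation of Batson and Seed \cite[\S\S2--3]{BS}, whose properties we now recall. Assign a rational weight to each component of a link.

\begin{enumerate}
\item[(a)] The Khovanov differential $d$ deforms to a differential $d+d'$. Here $d'$ is a signed sum of the reversed saddles, each multiplied by the difference of the two weights at its crossing. It has $(h,r)$-degree $(-1,-1)$. So the deformed complex is graded by $r$ and filtered by $h+r$, and its associated graded complex is Khovanov's.
\item[(b)] Changing a crossing at which the two weights differ gives an isomorphic deformed complex. The isomorphism sends each oriented resolution to a non-zero multiple of the same oriented resolution.
\item[(c)] Reidemeister II and III moves induce $r$-graded, filtered homotopy equivalences. The maps and homotopies are linear combinations of cobordisms supported near the move.
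\end{enumerate}
For the local statement in (c), see also Gujral and Levine \cite[\S\S3--4]{GL}, who carry out the construction for tangles in the cobordism category.

\begin{lemma}\label{lem:split}
For all $n\ge2$ we have $\rho_n\ge\rho_{n-2}+2\rho_1$.
\end{lemma}

\begin{proof}
Let $\lambda'$ and $\mu'$ be central words of length $n-2$. Then $\lambda=\lambda'\up\dn$ and $\mu=\mu'\up\dn$ are central. Close up $D^n$ by joining each of the last two strands to itself on the right, and the remaining endpoints compatibly with $\lambda'$ and $\mu'$. Give the last two strands weights $1$ and $2$, and give all other components weight $0$.

The map $d'$ is made of saddles inside the rectangle, so it does not increase any $\omega_z$ with $z$ on the boundary. Taking blocks as before, we obtain a deformed differential on $F_{\lambda\mu}[D^n]$. Call its homology $E$. The spectral sequence of the filtration in (a) gives
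$$\dim H^{*,r}_{\lambda\mu}(D^n)\ \ge\ \dim E^r\qquad\text{for all }r.$$
The maps and homotopies in (b) and (c) also respect these filtrations $\omega_z$. So $E$, with its $r$-grading, is unchanged by such crossing changes and moves inside the rectangle.

Change crossings between strands of different weights until the larger weight always passes over the smaller. The tangle now consists of three layers, which are planar isotopic to $D^{n-2}$, $D$ and $D$. Move the layers into three disjoint vertical strips, keeping their endpoints fixed. This uses only Reidemeister II and III moves. In the resulting diagram the two weights agree at every crossing, so $d'=0$. Hence
$$E\ \cong\ H_{\lambda'\mu'}(D^{n-2})\otimes V\otimes V$$
as $r$-graded vector spaces. Choosing $\lambda'$ and $\mu'$ to realize $\rho_{n-2}$ proves the lemma.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:main}.}
We first show that $V$ is non-zero in some degree $r\neq0$. If $K$ is the unknot, then \eqref{eq:gradings} shows that $V$ is one-dimensional and lies in degree $r=-f$, which is non-zero by hypothesis.

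If $K$ is non-trivial, then $\dim V>1$ by Kronheimer and Mrowka \cite{KM}. The reduced homology of a knot lies in even quantum degrees, so $r\equiv i+f\pmod2$ on $V$. The reduced Jones polynomial takes the value $1$ at $1$, and therefore $\sum_r(-1)^r\dim V^r=\pm1$. So $V$ cannot be concentrated in a single $r$-degree.

Mirroring negates $r$ and preserves the span. We may therefore assume that $\rho_1\ge1$. The theorem is trivial for $n=1$, so let $n\ge2$. By Lemma \ref{lem:split} we have $\rho_n\ge\rho_{n-2}+2$, and so Lemma \ref{lem:shift} applies with $r=\rho_n$.

Put $k=\lfloor n/2\rfloor$, and consider the central words $\sigma=\dn^k\up^{n-k}$ and $\tau=\up^{n-k}\dn^k$. They have $|\sigma|=0$ and $|\tau|=k(n-k)$. Some $H_{\lambda\mu}(D^n)$ is non-zero in rotation degree $\rho_n$. By Lemma \ref{lem:shift}, there is then an $h$ such that
$$H^{h,\rho_n}_{\sigma\sigma}(D^n)\neq0\qquad\text{and}\qquad H^{h+2k(n-k),\rho_n}_{\tau\tau}(D^n)\neq0 .$$
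Lemma \ref{lem:window} now gives $b_n-a_n\ge2k(n-k)=\lfloor n^2/2\rfloor$. \qed

\begin{remark}
The theorem of Kronheimer and Mrowka is the only input from gauge theory, and it is used only to find one class of $V$ with $r\neq0$. The $\pm1$-framed unknot also has such a class. A better constant for all non-trivial knots must therefore use more information about $V$.
\end{remark}

\section{Proofs of Theorem \ref{thm:three} and Corollary \ref{cor:width}}

We keep the notation of the previous section, and begin with two estimates.

\begin{lemma}\label{lem:linear}
There is a constant $C$ such that, for all $n\geq1$, the group $\Kh(K^n)$ is supported in $|r|\le Cn$, and $b_{n+1}\ge b_n-Cn$.
\end{lemma}

\begin{proof}
Ng \cite[Theorem 1]{Ng} proved that the Khovanov homology of an oriented Legendrian link is supported in $j-i\ge tb$. Choose a Legendrian representative of $K$ with $tb=f-t$ for some $t\ge0$. The union of $n$ vertical translates of its front, oriented in parallel, has $tb=n^2(f-t)$.

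Inserting $t$ positive full twists adds $tn(n-1)$ positive crossings and no cusps. The result is a front for $K^n$ with $tb=fn^2-tn$. With this orientation $j-i=r+fn^2$, so $r\ge-tn$. The upper bound on $r$ follows by mirroring.

For the second estimate, give the last strand of $K^{n+1}$ weight $1$ and the others weight $0$. Let $c$ be the number of crossings of $D$. At most $2nc$ crossing changes bring the last strand above the others, after which it slides off. By (c), the deformed homology of the changed diagram is $\Kh(K^n)\otimes\Kh(K)$ as a filtered space. In a fixed $r$-degree we may index the filtration by $h$, and there is a class of level $b_n+b_1$.

Each isomorphism in (b) preserves $r$ and changes the $h$-degree of each generator by $\pm1$. So the deformed homology of $K^{n+1}$ has a class of level at least $b_n+b_1-2nc$. Its associated graded space is a subquotient of $\Kh(K^{n+1})$, which gives $b_{n+1}\ge b_n+b_1-2nc$.
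\end{proof}

Let $J_N(q)$ be the $N$-colored Jones polynomial of the underlying $0$-framed knot. We normalize it to be $1$ for the unknot, and $J_2$ is the Jones polynomial in the variable $q^2$. Write $\deg_+$ and $\deg_-$ for the highest and lowest exponents of $q$. We use three known facts.

First, put $x_N=q^{2N}+q^{-2N}$. Habiro \cite{Habiro} showed that there are Laurent polynomials $C_k\in\Z[q^{\pm2}]$ such that
\begin{equation}\label{eq:habiro}
J_N=\sum_{k\ge0}C_k\prod_{l=1}^k(x_N-x_l)\qquad\text{for all }N\ge1.
\end{equation}
Second, write $J_N(e^{u/2})=\sum c_{lm}N^lu^m$. The Melvin--Morton--Rozansky theorem \cite{BNG} states that $\sum_l c_{ll}y^l=1/\Delta_K(e^y)$. Third, for large $N$ the degrees $\deg_\pm J_N$ are quasi-polynomials in $N$ of degree at most two \cite{GaLe,Garoufalidis}.

\medskip
\noindent{\bf Proof of Theorem \ref{thm:three}.}
Suppose that only finitely many $C_k$ are non-zero. Then $J_N=P(q^{2N},q^2)$ for some Laurent polynomial $P$. This gives $P(e^y,1)\Delta_K(e^y)=1$, and so $\Delta_K=1$. In either case of the theorem, then, infinitely many $C_k$ are non-zero. Define
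$$\beta=\max\Big\{0,\ \limsup\frac{\deg_+J_N}{N^2}\Big\},\qquad \alpha=\max\Big\{0,\ \limsup\frac{-\deg_-J_N}{N^2}\Big\}.$$

We claim that $\alpha+\beta\ge3$. Equation \eqref{eq:habiro} is a Newton interpolation formula, so $C_k$ is the divided difference
$$C_k=\sum_{N=1}^{k+1}J_N\prod_{\substack{1\le l\le k+1\\ l\ne N}}(x_N-x_l)^{-1}.$$
The product of the factors $x_N-x_l$ is invariant under $q\mapsto q^{-1}$, and its top degree is
$$2\sum_{l\neq N}\max\{N,l\}=N^2-3N+(k+1)(k+2)=N^2+k^2+O(k).$$
We also have $\deg_+J_N\le\beta N^2+O(N)$ and $-\deg_-J_N\le\alpha N^2+O(N)$. Expanding at $q=\infty$ and at $q=0$, we find that whenever $C_k\neq0$,
\begin{align*}
\deg_+C_k&\le(\max\{\beta,1\}-2)k^2+O(k),\\
-\deg_-C_k&\le(\max\{\alpha,1\}-2)k^2+O(k).
\end{align*}
The left-hand sides have non-negative sum. Letting $k\to\infty$ gives $\max\{\alpha,1\}+\max\{\beta,1\}\ge4$. So either $\alpha+\beta\geq4$, or one of $\alpha$ and $\beta$ is at least $3$. This proves the claim.

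Next we show that
\begin{equation}\label{eq:top}
b_n\ \ge\ (\beta-f/2)\,n^2-O(n).
\end{equation}
If $\beta=0$, this is \eqref{eq:lee} with all signs equal. So assume that $\beta>0$. Then $\deg_+J_{n+1}=\beta n^2+O(n)$ for all $n$ in some arithmetic progression.

The Euler characteristic $\chi_m=\sum(-q)^hq^r\dim\Kh^{h,r}(K^m)$ is the Kauffman bracket of the closure of $D^m$, evaluated at $A=(-q)^{-1/2}$. The cabling formula for the colored Jones polynomial reads
$$\sum_{l}(-1)^l\binom{n-l}{l}\chi_{n-2l}=\pm(-q)^{-fn(n+2)/2}\ \frac{q^{n+1}-q^{-n-1}}{q-q^{-1}}\ J_{n+1}(q).$$
For $n$ in the progression, it follows that some $\Kh(K^{n-2l})$ is non-zero in a bidegree with $h+r\ge(\beta-f/2)n^2-O(n)$. Lemma \ref{lem:linear} gives $r=O(n)$, and Lemma \ref{lem:mono} gives $h\le b_n$. This proves \eqref{eq:top} along the progression. The progression has bounded gaps, so the second estimate of Lemma \ref{lem:linear} extends \eqref{eq:top} to all $n$.

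Applying \eqref{eq:top} to the mirror of $K$ gives $-a_n\ge(\alpha+f/2)n^2-O(n)$. Adding the two inequalities, we obtain $b_n-a_n\ge(\alpha+\beta)n^2-O(n)\ge3n^2-O(n)$. \qed

\medskip
\noindent{\bf Proof of Corollary \ref{cor:width}.}
By Theorem \ref{thm:main} and Lemma \ref{lem:linear}, there are two classes in $\Kh(K^n)$ whose $h$-degrees differ by at least $\lfloor n^2/2\rfloor$ and whose $r$-degrees differ by $O(n)$. The diagonals are the level sets of $j-2i=r-h+w/2$, and adjacent diagonals differ by $2$. The width is therefore at least $n^2/4-O(n)$. It exceeds the Turaev genus by at most $2$ \cite{CKS}, which gives the second bound. \qed

\end{document}
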